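\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathcal{S}_{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Comparison without Lipschitz Dependence on the Gradient]{Comparison Principles for Autonomous Elliptic Equations with Merely Continuous Dependence on the Gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper establishes the comparison principle for autonomous elliptic equations, such as $\tr(a(Du)D^{2}u)=0$, whose second-order coefficients are only continuous in the gradient. The modulus of continuity is arbitrary and no zeroth-order term is required. This removes from the principal part the Lipschitz hypothesis of the classical uniqueness theory and of the viscosity theory of Jensen and Trudinger, in a regime where the strong comparison principle is false. The proof rests on the convexity of $\max(u(\cdot+h)-v)$ as a function of $h$, together with a barrier argument and a covering by Macbeath regions.
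\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with uniqueness for elliptic equations whose coefficients are rough functions of the gradient. The model is the quasilinear equation
\begin{equation}\label{E:model}
\tr\big(a(Du)D^{2}u\big)+b(Du)=0\quad\text{in }\Omega,
\end{equation}
where $\Omega\subseteq\R^{d}$ is bounded and open and $a(p)$ is a positive definite matrix.

For \eqref{E:model} to make sense, classically or in the viscosity sense, it is enough that $a$ and $b$ be continuous. The uniqueness theory asks for more. The comparison theorem for classical solutions in \cite[Theorem 10.1]{GT} assumes differentiability in $p$, and the theorems of Jensen \cite{Jensen} and Trudinger \cite{Trudinger} for viscosity solutions assume Lipschitz continuity in $p$. For the lower-order term, a hypothesis of this kind is needed: it is well known that $\Delta u+|Du|^{\theta}=0$ has nonuniqueness when $\theta<1$.

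Whether it is also needed for $a$ is less clear. The difference $w=u-v$ of two solutions solves an equation containing the term $\tr((a(Du)-a(Dv))D^{2}v)$. If $a$ is only H\"older continuous, this term is of size $|Dw|^{\theta}$, just as in the counterexample. To the author's knowledge, uniqueness for general continuous $a$ has remained open, even among $C^{2}$ solutions. The first result settles the question.

\begin{theorem}\label{T:quasilinear}
Let $a:\R^{d}\to\Sd$ be continuous, with $a(p)$ positive definite for each $p$, and let $b:\R^{d}\to\R$ be locally Lipschitz. Let $\Omega\subseteq\R^{d}$ be a bounded open set. If $u\in USC(\overline\Omega)$ is a viscosity subsolution of \eqref{E:model}, $v\in LSC(\overline\Omega)$ is a viscosity supersolution, and $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.
\end{theorem}

In particular, the Dirichlet problem has at most one classical solution. In the uniformly elliptic case it is well posed, and its solution does not depend on how the coefficients are approximated.

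\begin{corollary}\label{C:dirichlet}
Assume in addition that $b=0$, that $\lambda I\le a\le\Lambda I$ for constants $0<\lambda\le\Lambda$, and that $\Omega$ has an exterior ball at every boundary point. For each $g\in C(\partial\Omega)$, there is exactly one viscosity solution $u\in C(\overline\Omega)$ of \eqref{E:model} with $u=g$ on $\partial\Omega$. If continuous coefficients $a_{n}$ obey the same bounds and converge to $a$ locally uniformly, then the corresponding solutions converge to $u$ uniformly.
\end{corollary}

The proof is in Section \ref{S:dirichlet}.

\subsection{Fully Nonlinear Equations}
Theorem \ref{T:quasilinear} is a special case of a result for
\begin{equation}\label{E:general}
F(u,Du,D^{2}u)=0\quad\text{in }\Omega,
\end{equation}
in which $F:\R\times\R^{d}\times\Sd\to\R$ may even be discontinuous at countably many gradients.

\begin{assumption}\label{A:main}
The function $F(t,p,X)$ is nonincreasing in $t$. There is a closed countable set $\Sigma\subseteq\R^{d}$, possibly empty, such that the following hold for each $R>0$.
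\begin{itemize}
\item[(i)] There are $0<\lambda\le\Lambda$ such that, if $X\le Y$ and $|t|,|p|,\|X\|,\|Y\|\le R$, then
\[
\lambda\tr(Y-X)\le F(t,p,Y)-F(t,p,X)\le\Lambda\tr(Y-X).
\]
\item[(ii)] There is an $L$ such that $|F(t,p,0)-F(t,q,0)|\le L|p-q|$ if $|t|,|p|,|q|\le R$.
\item[(iii)] For each compact $K\subseteq\R^{d}\setminus\Sigma$, there are a constant $L$ and a nondecreasing function $\omega$ with $\omega(0^{+})=0$ such that, if $p,q\in K$ and $|t|,\|X\|\le R$, then
\[
|F(t,p,X)-F(t,q,X)|\le\omega(|p-q|)\|X\|+L|p-q|.
\]
\end{itemize}
\end{assumption}

For example, (i) and (iii) hold with $\Sigma=\emptyset$ whenever (ii) holds and $\partial F/\partial X$ exists, is continuous, and is positive definite. This includes the operator in \eqref{E:model}.

\begin{theorem}\label{T:main}
Let $F$ satisfy Assumption \ref{A:main} and let $\Omega\subseteq\R^{d}$ be a bounded open set. If $u\in USC(\overline\Omega)$ and $v\in LSC(\overline\Omega)$ are, respectively, a viscosity subsolution and a viscosity supersolution of \eqref{E:general}, and if $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.
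\end{theorem}

\subsection{Limits of the Result}
Three natural strengthenings of Theorem \ref{T:quasilinear} are false.

\begin{prop}\label{P:examples}
Fix any $\theta\in(0,1)$.
\begin{itemize}
\item[(i)] For $d=3$, $b=0$, and some positive definite $a\in C^{\theta}_{\rm loc}$, there are $C^{2}$ solutions $u\le v$ of \eqref{E:model} in $\R^{3}$ that agree exactly on a plane.
\item[(ii)] For $a=I$ and some $b\in C^{\theta}$, the Dirichlet problem for \eqref{E:model} in a ball has two classical solutions.
\item[(iii)] For $d\ge2$ and some uniformly elliptic $a(x,p)$ of class $C^{\theta}$, the Dirichlet problem for $\tr(a(x,Du)D^{2}u)=0$ in a ball has two classical solutions.
\end{itemize}
\end{prop}

These examples are elementary, and no novelty is claimed for them; see Section \ref{S:examples}. Part (i) shows that Theorem \ref{T:quasilinear} cannot be deduced from a strong maximum principle for $u-v$. Part (iii) shows that the proof has to use translation invariance.

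\subsection{Method of Proof}
Suppose comparison fails. After regularizing $u$ and $v$ to functions $U$ and $V$, consider the \emph{translation function}
\[
M(h)=\max_{y}\,\{U(y+h)-V(y)\}.
\]
The argument has three steps.

First, $M$ is convex near $h=0$, and it is not affine on any ball. This needs no modulus of continuity, because the gradients of $U$ and $V$ agree exactly at a maximum point.

Second, maximum points spread. Suppose $M$ is within $s$ of an affine function on a symmetric convex set $h+E$, and let $r$ be the inradius of $E$. Although the maximum in the definition of $M(h)$ may be attained at a single point, it is attained up to an error $s$ at $N$ places, spaced a distance $r$ apart in the thinnest direction of $E$. Continuity in $p$ is used here, to make $N$ as large as desired when $r$ is small. Placing a copy of $E/16$ at each of these $N$ places produces a set $T(h)$ of volume comparable to $N|E|$.

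Third, the sets $T(h)$ and $T(h')$ can meet only if $M$ is nearly affine between $h$ and $h'$. A covering argument then selects disjoint sets $T(h_{i})$ of total volume at least a fixed multiple of $N$. All of them lie in one bounded set, which is impossible for large $N$.

The delicate point is that $M$ is an arbitrary convex function, so the sets $E$ may be very eccentric. The covering argument is affinely invariant for this reason.

\subsection{Extensions and Open Problems}
The proof does not address discontinuities along uncountable sets of gradients, since countability of $\Sigma$ enters through Baire's theorem. Nor does it treat degenerate operators, for which $M$ need not be convex. It would also be interesting to know whether Assumption \ref{A:main}(ii) can be relaxed to an Osgood condition.

\subsection{Related Literature}

\subsubsection{Comparison without zeroth-order terms}
When $F$ is continuous and strictly decreasing in $u$, comparison for \eqref{E:general} needs no further regularity in $p$; see \cite{CIL}. Otherwise, the usual method is to perturb $u$ into a strict subsolution. The perturbation moves the gradient, and the resulting error is absorbed by a Lipschitz or monotonicity condition in $p$, sometimes imposed only in certain directions. Results of this type go back to \cite{Jensen,Trudinger,IL}. They were extended to various degenerate equations by Barles and Busca \cite{BB}, Bardi and Mannucci \cite{BM}, Kawohl and Kutev \cite{KK}, and Koike and Kosugi \cite{KoKo}. Cirant, Harvey, Lawson, and Payne \cite{CHLP} treat constant coefficient equations that have a monotonicity cone with nonempty interior. These works cover degenerate operators that Theorem \ref{T:main} does not, but their hypotheses are not satisfied by a general continuous $a$ in \eqref{E:model}.

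\subsubsection{Sources of the techniques}
The function $M$, and the idea of distinguishing the case where it is trivial, appear in \cite{BB}. Its convexity is obtained below by testing the matrix inequality of the theorem on sums with opposite vectors, a device of Ishii and Lions \cite{IL}. The sets $E$ are versions, for functions, of the regions of Macbeath \cite{Macbeath}. Lemma \ref{L:engulf} is the corresponding form of a lemma of Ewald, Larman, and Rogers \cite{ELR}, and Proposition \ref{P:balance} is modeled on the cap coverings of B\'ar\'any and Larman \cite{BL}. Lemma \ref{L:exchange} is an approximate version of the fact that optimal transport paths for convex costs do not collide; see \cite{GM,McCann}.

\subsection{Organization of the Paper}
Part 1 introduces $M$, proves its convexity, and derives Theorem \ref{T:main} from two propositions. Part 2 proves those propositions. Part 3 treats Corollary \ref{C:dirichlet} and Proposition \ref{P:examples}. The appendix contains the form of Hopf's maximum principle that is needed.

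\subsection{Notation}
$\Sd$ is the space of symmetric $d\times d$ matrices, with operator norm $\|\cdot\|$. The open ball of radius $r$ about $x$ is $B_{r}(x)$, and $B_{r}=B_{r}(0)$. The Lebesgue measure of $E$ is $|E|$. Functions in $USC$ and $LSC$ are real-valued. Writing $X=X^{+}-X^{-}$ for the decomposition into positive and negative parts, the Pucci operators are
\[
\mathcal P^{+}(X)=\Lambda\tr X^{+}-\lambda\tr X^{-},\qquad \mathcal P^{-}(X)=-\mathcal P^{+}(-X).
\]

\part{The Translation Function}

\section{Preliminaries}

\subsection{Viscosity Solutions}
Let $F^{*}$ and $F_{*}$ be the upper and lower semicontinuous envelopes of $F$. A function $u$ is a \emph{subsolution} of \eqref{E:general} if $F^{*}(u(x),D\phi(x),D^{2}\phi(x))\ge0$ whenever $\phi\in C^{2}$ and $u-\phi$ has a local maximum at $x\in\Omega$. \emph{Supersolutions} are defined by $F_{*}\le0$ at local minima. The closed semijets $\overline J^{2,\pm}$ are as in \cite{CIL}.

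For fixed $t$, let $\overline F_{t}$ and $\underline F_{t}$ be the envelopes of $F(t,\cdot,\cdot)$. By Assumption \ref{A:main}(i) and (iii), both equal $F(t,p,X)$ when $p\notin\Sigma$. By (i) and (ii), for all $|t|,|p|,\|X\|<R$,
\begin{equation}\label{E:pucci}
F(t,p,0)+\mathcal P^{-}(X)\le\underline F_{t}(p,X)\le\overline F_{t}(p,X)\le F(t,p,0)+\mathcal P^{+}(X).
\end{equation}

Two published results will be used.

\begin{theorem*}[Theorem on sums, {\cite[Theorem 3.2]{CIL}}]
Let $U,V$ be continuous and $\psi\in C^{2}$. Suppose $U(x)-V(y)-\psi(x-y)$ has a local maximum at $(\hat x,\hat y)$, and set $p=D\psi(\hat x-\hat y)$ and $P=D^{2}\psi(\hat x-\hat y)$. For each $\mu>0$, there are $(p,X)\in\overline J^{2,+}U(\hat x)$ and $(p,Y)\in\overline J^{2,-}V(\hat y)$ such that, for all $\xi,\eta\in\R^{d}$,
\[
-(\mu^{-1}+2\|P\|)(|\xi|^{2}+|\eta|^{2})\le X\xi\cdot\xi-Y\eta\cdot\eta\le(P+2\mu P^{2})(\xi-\eta)\cdot(\xi-\eta).
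\]
\end{theorem*}

In particular, $X\le Y$. If $P=\alpha I$ with $\alpha>0$, the choice $\mu=1/\alpha$ gives $\|X\|,\|Y\|\le3\alpha$.

\begin{theorem*}[Alexandrov's theorem, see {\cite[Theorem 14.25]{Villani}}]
A semiconvex function $M$ has a second-order Taylor expansion at almost every $h$. Its matrix $\nabla^{2}M(h)$ is the derivative at $h$ of $DM$, along the points where $DM$ exists. It is also the density of the absolutely continuous part of the distributional Hessian of $M$.
\end{theorem*}

The singular part of the Hessian of a semiconvex function is nonnegative. Hence $M$ is convex on any ball where $\nabla^{2}M\ge0$ almost everywhere.

\subsection{Regularization}
From here through Section \ref{S:spread}, assume that Theorem \ref{T:main} fails for some $F,\Omega,u,v$. Adding a small positive constant to $v$ preserves the supersolution property, so it may be assumed that
\[
u<v\text{ on }\partial\Omega,\qquad\max_{\overline\Omega}(u-v)>0.
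\]
For $\epsilon>0$ and $x,y\in\R^{d}$, define
\[
U(x)=\max_{x'\in\overline\Omega}\Big\{u(x')-\frac{|x-x'|^{2}}{2\epsilon}\Big\},\qquad
V(y)=\min_{y'\in\overline\Omega}\Big\{v(y')+\frac{|y-y'|^{2}}{2\epsilon}\Big\}.
\]
The functions $U$ and $-V$ are semiconvex and tend to $-\infty$ at infinity. Therefore the set
\[
Z=\{(x,y)\mid U(x)\ge V(y)\}
\]
is compact, and the function
\[
M(h)=\max\{U(x)-V(y)\mid x-y=h\}
\]
is finite and semiconvex on $\R^{d}$, with $M(0)>0$. A pair $(x,y)$ attaining this maximum is called a \emph{contact pair} for $h$.

\begin{lemma}\label{L:regularize}
There are $\epsilon,\rho>0$ such that $M>0$ in $B_{\rho}$ and the following holds. If $|x-y|<\rho$ and $V(y)<t<U(x)$, then
\[
\overline F_{t}\ge0\text{ on }\overline J^{2,+}U(x),\qquad\underline F_{t}\le0\text{ on }\overline J^{2,-}V(y).
\]
\end{lemma}

\begin{proof}
The set of $(x',y')\in\overline\Omega\times\overline\Omega$ with $u(x')\ge v(y')$ is compact and contains no point $(x',x')$ with $x'\in\partial\Omega$. Hence there is a $c>0$ such that each of its elements with $|x'-y'|\le2c$ lies in $\Omega\times\Omega$.

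Suppose $|x-y|<c$ and $V(y)<t<U(x)$. Let $x',y'$ be optimal in the definitions of $U(x)$ and $V(y)$. Then
\[
\frac{|x-x'|^{2}+|y-y'|^{2}}{2\epsilon}\le u(x')-v(y')\le\max u-\min v.
\]
Fix $\epsilon$ so small that this forces $|x-x'|+|y-y'|\le c$. It follows that $x',y'\in\Omega$.

If $U-\phi$ has a local maximum at $x$, then $u-\phi(\cdot+x-x')$ has one at $x'$. Since $u(x')\ge U(x)>t$ and $F$ is nonincreasing in its first variable, $\overline F_{t}(D\phi(x),D^{2}\phi(x))\ge0$. The conditions on $(x,y)$ are open and $\overline F_{t}$ is upper semicontinuous, so the inequality extends to $\overline J^{2,+}U(x)$. The argument for $V$ is symmetric. Finally, choose $\rho\le c$ so that $M>0$ in $B_{\rho}$.
\end{proof}

The numbers $\epsilon$ and $\rho$ are now fixed. Every $t$ to which the lemma applies lies in the bounded interval $[\min V,\max U]$.

\section{Convexity of the Translation Function}

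\begin{prop}\label{P:convex}
The function $M$ is convex in $B_{\rho}$, and it is not affine on any ball contained in $B_{\rho}$.
\end{prop}

\begin{proof}
\textit{Step one: convexity.} It suffices to show that $\nabla^{2}M\ge0$ almost everywhere in $B_{\rho}$. For any fixed $p$, one has $\nabla^{2}M=0$ at the density points of $\{DM=p\}$ at which $DM$ is differentiable. Since $\Sigma$ is countable, $\nabla^{2}M=0$ almost everywhere on $\{DM\in\Sigma\}$.

Now let $h\in B_{\rho}$ be a point with a second-order expansion and $p=DM(h)\notin\Sigma$. Let $(x,y)$ be a contact pair for $h$, and fix $t\in(V(y),U(x))$. For $\nu>0$, set $P=\nabla^{2}M(h)+\nu I$ and
\[
\psi(k)=p\cdot(k-h)+\tfrac12P(k-h)\cdot(k-h).
\]
Then $(x',y')\mapsto U(x')-V(y')-\psi(x'-y')$ has a local maximum at $(x,y)$. The theorem on sums and Lemma \ref{L:regularize} give $X\le Y$ with
\[
F(t,p,X)\ge0\ge F(t,p,Y).
\]
By Assumption \ref{A:main}(i), $X=Y$. Taking $\eta=-\xi$ in the matrix inequality then shows $P+2\mu P^{2}\ge0$. Letting $\mu\to0$ and $\nu\to0$ yields $\nabla^{2}M(h)\ge0$.

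\textit{Step two: no affine pieces.} Suppose $M$ is affine with gradient $p$ near some $h\in B_{\rho}$. Let $(x_{0},y_{0})$ be any contact pair for $h$, and fix $t\in(V(y_{0}),U(x_{0}))$. The inequalities $U(x)-V(y_{0})\le M(x-y_{0})$ and $U(x_{0})-V(y)\le M(x_{0}-y)$ show that
\begin{align*}
w_{1}(x)&:=U(x)-U(x_{0})-p\cdot(x-x_{0})\le0\quad\text{near }x_{0},\\
w_{2}(y)&:=V(y_{0})+p\cdot(y-y_{0})-V(y)\le0\quad\text{near }y_{0}.
\end{align*}
Thus $(p,0)$ belongs to both $\overline J^{2,+}U(x_{0})$ and $\overline J^{2,-}V(y_{0})$. By Lemma \ref{L:regularize} and \eqref{E:pucci}, $F(t,p,0)=0$.

Lemma \ref{L:regularize}, \eqref{E:pucci}, and Assumption \ref{A:main}(ii) now imply that, near $x_{0}$ and $y_{0}$ respectively, $w_{1}$ and $w_{2}$ satisfy
\[
\mathcal P^{+}(D^{2}w)+L|Dw|\ge0
\]
with respect to test functions whose gradient and Hessian have norm less than one. By Lemma \ref{L:hopf} in the appendix, $w_{1}$ vanishes near $x_{0}$ and $w_{2}$ vanishes near $y_{0}$. Hence $(y+h,y)$ is a contact pair for all $y$ near $y_{0}$.

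This shows that the set of $y$ for which $(y+h,y)$ is a contact pair is open. It is also compact and nonempty, a contradiction.
\end{proof}

The next lemma removes the exceptional gradients from the discussion.

\begin{lemma}\label{L:localize}
There are a closed ball $B\subseteq B_{\rho}$, a compact set $K\subseteq\R^{d}\setminus\Sigma$, and a $c_{0}>0$ such that $B_{c_{0}}(p)\subseteq K$ for all $h\in B$ and $p\in\partial M(h)$.
\end{lemma}

\begin{proof}
Suppose $DM\in\Sigma$ at every point of differentiability in $B_{\rho}$. Such points are dense and $\Sigma$ is closed, so $\partial M(h)$ meets $\Sigma$ for every $h\in B_{\rho}$. The countably many relatively closed sets $\{h\mid p\in\partial M(h)\}$, $p\in\Sigma$, then cover $B_{\rho}$. By Baire's theorem, one of them contains a ball, on which $M$ is affine. This contradicts Proposition \ref{P:convex}.

Hence $M$ is differentiable at some $h_{0}\in B_{\rho}$ with $DM(h_{0})\notin\Sigma$. Since $\partial M(h)$ shrinks to $\{DM(h_{0})\}$ as $h\to h_{0}$, a small ball about $h_{0}$ has the required property.
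\end{proof}

\section{Symmetric Sections and the Volume Count}

\subsection{Two Propositions}
Write $\delta(h,z)=M(h+z)+M(h-z)-2M(h)$. For $h\in\inter B$ and $s>0$, the \emph{symmetric section} of height $s$ is
\[
E_{s}(h)=\{z\in\R^{d}\mid h\pm z\in B,\ \delta(h,z)\le s\}.
\]
It is a compact convex neighborhood of the origin, symmetric and contained in $B_{\rho}$. If $z\in E_{s}(h)$, $p\in\partial M(h)$, and $\tau\in[0,1]$, then convexity gives
\begin{equation}\label{E:section}
0\le M(h+\tau z)-M(h)-\tau p\cdot z\le\tau s.
\end{equation}
Likewise, $\delta(h,\tau z)\le\tau\delta(h,z)$ whenever $h\pm z\in B$ and $\tau\in[0,1]$.

The first proposition says that near-contact pairs spread over a distance much larger than the inradius of a section. Throughout, $\kappa=1/16$.

\begin{prop}\label{P:spread}
Given $N\in\mathbb N$ and $\Theta\ge1$, there is an $r_{0}>0$ with the following property. Suppose that $h\in\inter B$, $p\in\partial M(h)$, and
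\[
0<r\le r_{0},\qquad0<s\le\Theta r^{2},\qquad\overline B_{r}\subseteq E_{s}(h).
\]
Let $(x_{0},y_{0})$ be a contact pair for $h$ and let $e$ be a unit vector. For each $j\in\{1,\dots,N\}$, there is an $(x,y)\in Z$ such that $\zeta=x-y-h$ satisfies
\begin{equation}\label{E:near}
|\zeta|\le\kappa r,\qquad(y-y_{0})\cdot e=jr,\qquad U(x)-V(y)\ge M(h)+p\cdot\zeta-\kappa s.
\end{equation}
\end{prop}

The second holds for any continuous convex function on a ball. It says that, for most $h$, a segment issuing from $h$ on which $M$ is nearly affine cannot go far beyond the section at $h$.

\begin{prop}\label{P:balance}
There is a constant $A=A(d)$ such that, for each $s>0$, there is a measurable set $G_{s}\subseteq\inter B$ with $|G_{s}|\ge\frac34|B|$ and the following property. If $h\in G_{s}$, $h'\in B$, and
\begin{equation}\label{E:flat}
M(h)+M(h')-2M\Big(\frac{h+h'}{2}\Big)\le s,
\end{equation}
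then $h'\in h+AE_{s}(h)$.
\end{prop}

Both are proved in Part 2. The rest of this section derives Theorem \ref{T:main} from them.

\subsection{Exchanging Partners}
The next lemma links the two propositions.

\begin{lemma}\label{L:exchange}
Let $h,h'\in\inter B$, $p\in\partial M(h)$, and $p'\in\partial M(h')$. Suppose that
\begin{align*}
\zeta&:=x-y-h\in\kappa E_{s}(h),&U(x)-V(y)&\ge M(h)+p\cdot\zeta-\kappa s,\\
\zeta'&:=x'-y'-h'\in\kappa E_{s}(h'),&U(x')-V(y')&\ge M(h')+p'\cdot\zeta'-\kappa s.
\end{align*}
If $\frac{x+y}{2}+\kappa E_{s}(h)$ meets $\frac{x'+y'}{2}+\kappa E_{s}(h')$, then \eqref{E:flat} holds.
\end{lemma}

\begin{proof}
Write $\frac{x+y}{2}+w=\frac{x'+y'}{2}+w'$ with $w\in\kappa E_{s}(h)$ and $w'\in\kappa E_{s}(h')$. With $m=\frac{h+h'}{2}$, one has
\begin{align*}
x-y'&=\tfrac12m+\tfrac14(h+2\zeta-4w)+\tfrac14(h'+2\zeta'+4w'),\\
x'-y&=\tfrac12m+\tfrac14(h+2\zeta+4w)+\tfrac14(h'+2\zeta'-4w').
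\end{align*}
Here $2\zeta\pm4w\in6\kappa E_{s}(h)$ and $2\zeta'\pm4w'\in6\kappa E_{s}(h')$. By convexity and \eqref{E:section},
\[
M(x-y')+M(x'-y)\le M(m)+\tfrac12M(h)+\tfrac12M(h')+p\cdot\zeta+p'\cdot\zeta'+6\kappa s.
\]
On the other hand, by the definition of $M$,
\begin{align*}
M(x-y')+M(x'-y)&\ge U(x)-V(y')+U(x')-V(y)\\
&\ge M(h)+M(h')+p\cdot\zeta+p'\cdot\zeta'-2\kappa s.
\end{align*}
Therefore $M(h)+M(h')-2M(m)\le16\kappa s=s$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
\textit{Step one: choice of parameters.} By Alexandrov's theorem, there is a $\Theta\ge1$ for which
\[
H=\{h\in\inter B\mid\delta(h,z)\le\Theta|z|^{2}\text{ whenever }h\pm z\in B\}
\]
has measure at least $\frac78|B|$. Define the compact set
\[
D=\Big\{\frac{x+y}{2}+z\ \Big|\ (x,y)\in Z,\ |z|\le\rho\Big\},
\]
and fix an integer
\begin{equation}\label{E:N}
N>2(A/\kappa)^{d}\,|D|/|B|.
\end{equation}
Let $r_{0}$ be given by Proposition \ref{P:spread} for these $N$ and $\Theta$.

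Let $r_{s}(h)$ be the largest $r$ with $\overline B_{r}\subseteq E_{s}(h)$. It is upper semicontinuous in $h$. It decreases to zero as $s\to0^{+}$, since otherwise $\delta(h,\cdot)$ would vanish near the origin and $M$ would be affine near $h$. Thus one can fix $s>0$ so that
\[
H'=\{h\in\inter B\mid r_{s}(h)<\min\{r_{0},\dist(h,\partial B)\}\}
\]
has measure at least $\frac78|B|$. The set $G=G_{s}\cap H\cap H'$ then satisfies $|G|\ge\frac12|B|$.

\textit{Step two: the sets $T(h)$.} Let $h\in G$ and $r=r_{s}(h)$. There is a unit vector $e$ with $re\in\partial E_{s}(h)$. Since $r<\dist(h,\partial B)$, necessarily $\delta(h,re)=s$, and so $s\le\Theta r^{2}$. A supporting hyperplane of $E_{s}(h)$ at $re$ also supports $\overline B_{r}$. By symmetry, it follows that
\[
E_{s}(h)\subseteq\{z\mid|z\cdot e|\le r\}.
\]
Fix $p\in\partial M(h)$ and a contact pair $(x_{0},y_{0})$ for $h$. Let $(x_{j},y_{j})$, $1\le j\le N$, be the pairs given by Proposition \ref{P:spread}, and set
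\[
T(h)=\bigcup_{j=1}^{N}\Big(\frac{x_{j}+y_{j}}{2}+\kappa E_{s}(h)\Big)\subseteq D.
\]
By \eqref{E:near}, each point $\xi$ of the $j$th set in this union satisfies
\[
\big|(\xi-y_{0}-\tfrac12h)\cdot e-jr\big|\le\tfrac32\kappa r.
\]
The $N$ sets are therefore disjoint, and $|T(h)|=N\kappa^{d}|E_{s}(h)|$.

\textit{Step three: counting.} Choose a maximal family $\{h_{i}\}\subseteq G$ for which the sets $T(h_{i})$ are pairwise disjoint. It is countable, since these sets have nonempty interior.

For any $h\in G$, the set $T(h)$ meets some $T(h_{i})$. Lemma \ref{L:exchange} applies because $\overline B_{\kappa r_{s}}\subseteq\kappa E_{s}$ at both points, so \eqref{E:flat} holds for $h_{i}$ and $h$. Since $h_{i}\in G_{s}$, Proposition \ref{P:balance} gives $h\in h_{i}+AE_{s}(h_{i})$. Consequently,
\[
\frac{|B|}{2}\le A^{d}\sum_{i}|E_{s}(h_{i})|=\frac{(A/\kappa)^{d}}{N}\sum_{i}|T(h_{i})|\le\frac{(A/\kappa)^{d}}{N}|D|.
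\]
This contradicts \eqref{E:N}. \qed

\part{Proofs of the Two Propositions}

\section{The Spreading Argument}\label{S:spread}

This is the only section in which the modulus $\omega$ plays a quantitative role. The barrier is a convex function of the single variable $y\cdot e$. No cutoff in the other directions is needed, because $U(x)-V(y)$ tends to $-\infty$ at infinity.

\begin{proof}[Proof of Proposition \ref{P:spread}]
For $(x,y)\in\R^{2d}$, write
\[
\zeta=x-y-h,\qquad\sigma=\frac{(y-y_{0})\cdot e}{r},\qquad W=U(x)-V(y)-M(h)-p\cdot\zeta.
\]
By \eqref{E:section} and the definition of $M$,
\begin{equation}\label{E:W}
W\le s|\zeta|/r\quad\text{if }|\zeta|\le r.
\end{equation}
Since $\min_{B}M>0$ and $p\in K$, one can take $r_{0}$ so small that
\begin{equation}\label{E:positive}
|\zeta|\le\kappa r\ \text{ and }\ W\ge-\kappa s\quad\Longrightarrow\quad U(x)>V(y).
\end{equation}
It thus suffices to find a pair satisfying \eqref{E:near}. Suppose there is none, so that $W<-\kappa s$ whenever $|\zeta|\le\kappa r$ and $\sigma=j$.

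\textit{Step one: an interior maximum.} Set
\[
\gamma=\frac{\kappa}{2(N+1)^{2}}\le\frac{\kappa}{8},\qquad g(\sigma)=\gamma(\sigma+1)^{2},\qquad\alpha=\frac{s}{\gamma r^{2}}.
\]
On $[-1,N]$, one has $0\le g\le\kappa/2$ and $|g'|\le1$. Consider
\[
\Phi(x,y)=W-\frac{\alpha}{2}|\zeta|^{2}+sg(\sigma)\quad\text{on}\quad Q=\{|\zeta|\le\kappa r,\ -1\le\sigma\le j\}.
\]
The function $\Phi$ tends to $-\infty$ at infinity in $Q$, and $\Phi(x_{0},y_{0})=s\gamma$. On $\partial Q$ it is strictly smaller than this:
\begin{itemize}
\item if $\sigma=-1$, then \eqref{E:W} gives $\Phi\le s\max_{\tau\ge0}\{\tau-\tau^{2}/(2\gamma)\}=s\gamma/2$;
\item if $|\zeta|=\kappa r$, then \eqref{E:W} gives $\Phi\le s(\kappa-4\kappa+\kappa/2)<0$;
\item if $\sigma=j$, then $\Phi<-\kappa s+\kappa s/2<0$.
\end{itemize}
Hence $\Phi$ attains its maximum at an interior point $(\hat x,\hat y)$ of $Q$, with coordinates $\hat\zeta$ and $\hat\sigma$. There $W\ge-\kappa s/2$, so by \eqref{E:positive} one can fix $t\in(V(\hat y),U(\hat x))$. Also $\hat x-\hat y\in B\subseteq B_{\rho}$.

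\textit{Step two: the viscosity inequalities.} Apply the theorem on sums to $U$ and $V-sg(\sigma)$, with $\psi(k)=p\cdot(k-h)+\frac{\alpha}{2}|k-h|^{2}$. It provides $X\le Y$ with $\|X\|,\|Y\|\le3\alpha$ such that
\[
(q,X)\in\overline J^{2,+}U(\hat x),\qquad(q',Y')\in\overline J^{2,-}V(\hat y),
\]
where
\[
q=p+\alpha\hat\zeta,\qquad q'=q+\frac{s}{r}g'(\hat\sigma)e,\qquad Y'=Y+\frac{2\gamma s}{r^{2}}\,e\otimes e.
\]
Since $s\le\Theta r^{2}$,
\[
|q-p|\le\Theta r/\gamma,\qquad|q'-q|\le s/r\le\Theta r,\qquad\|X\|,\|Y'\|\le(3/\gamma+1)\Theta.
\]
For small $r_{0}$, Lemma \ref{L:localize} places $q$ and $q'$ in $K$. Moreover, $t$, $q$, $q'$, $X$, and $Y'$ are bounded independently of $h$, $r$, and $s$. Assumption \ref{A:main} therefore applies with $\lambda$, $L$, and $\omega$ independent of $h$, $r$, and $s$.

Lemma \ref{L:regularize} gives $F(t,q,X)\ge0\ge F(t,q',Y')$. Using first (i) and then (iii) of Assumption \ref{A:main},
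\begin{align*}
0\ge F(t,q',Y')&\ge F(t,q',X)+\frac{2\gamma\lambda s}{r^{2}}\\
&\ge F(t,q,X)+\frac{2\gamma\lambda s}{r^{2}}-3\alpha\,\omega(\Theta r)-\frac{Ls}{r}\\
&\ge\frac{s}{r^{2}}\Big(2\gamma\lambda-\frac{3}{\gamma}\,\omega(\Theta r)-Lr\Big).
\end{align*}
The last expression is positive once $r_{0}$ is small enough, which is a contradiction.
\end{proof}

\section{The Covering Argument}

This section uses only that $M$ is convex and continuous on $B$. The height $s$ is fixed, and $E(h)$ stands for $E_{s}(h)$. For each $h\in\inter B$, fix an affine function $\ell_{h}\le M$ with $\ell_{h}(h)=M(h)$. By \eqref{E:section}, $0\le M-\ell_{h}\le s$ on $h+E(h)$.

\subsection{Neighboring Sections}

\begin{lemma}\label{L:engulf}
If $h\in\inter B$ and $k\in h+\frac12E(h)$, then $k\in\inter B$ and
\[
E(h)\subseteq3E(k),\qquad E(k)\subseteq3E(h).
\]
\end{lemma}

\begin{proof}
Write $k=h+w/2$ with $w\in E(h)$. Then $k$ is interior, being the midpoint of $h$ and a point of $B$. Subtracting $\ell_{h}$ does not change $\delta$, so assume $\ell_{h}=0$. Then $M(h)=0$, $M(h\pm w)\le s$, and $0\le M(k)\le s/2$.

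If $z\in E(h)$, then $k\pm\frac12z=\frac12(h+w)+\frac12(h\pm z)\in B$, and
\[
\delta(k,\tfrac12z)\le M(h+w)+\tfrac12\delta(h,z)\le\tfrac32s.
\]
Hence $z/3\in E(k)$. If $z\in E(k)$, then $h\pm\frac23z=\frac23(k\pm z)+\frac13(h-w)\in B$, and
\[
\delta(h,\tfrac23z)\le\tfrac23\big(2M(k)+s\big)+\tfrac23M(h-w)\le2s.
\]
Hence $z/3\in E(h)$.
\end{proof}

\subsection{Proof of Proposition \ref{P:balance}}
Choose a maximal family $\{h_{i}\}\subseteq\inter B$ for which the sets $h_{i}+\frac12E(h_{i})$ are pairwise disjoint. Write $E_{i}=E(h_{i})$ and $\ell_{i}=\ell_{h_{i}}$. The family is countable, and $\sum_{i}|E_{i}|\le2^{d}|B|$. Define the compact convex sets
\[
C_{i}=\{k\in B\cap(h_{i}+14E_{i})\mid M(k)-\ell_{i}(k)\le28s\}\supseteq h_{i}+E_{i}.
\]

\textit{Step one: every section lies in some $C_{i}$.} The claim is that, for each $m\in\inter B$, there is an $i$ such that
\begin{equation}\label{E:capture}
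E(m)\subseteq9E_{i},\qquad m+E(m)\subseteq C_{i}.
\end{equation}
By maximality, there are an index $i$ and a point $k\in(m+\frac12E(m))\cap(h_{i}+\frac12E_{i})$. Lemma \ref{L:engulf} gives $E(m)\subseteq3E(k)\subseteq9E_{i}$, and so
\[
m+E(m)\subseteq k+\tfrac32E(m)\subseteq k+\tfrac92E(k)\subseteq h_{i}+14E_{i}.
\]
The same lemma shows that $k+\frac16E(k)$ lies in both $m+E(m)$ and $h_{i}+E_{i}$. Thus $|\ell_{m}-\ell_{i}|\le s$ on $k+\frac16E(k)$.

Any affine $\ell$ satisfies $\ell(k+27z)=14\ell(k+z)-13\ell(k-z)$. It follows that $|\ell_{m}-\ell_{i}|\le27s$ on $k+\frac92E(k)$. Hence $M-\ell_{i}\le28s$ on $m+E(m)$, which proves \eqref{E:capture}.

\textit{Step two: removing the rims.} Let $\tau=(4d\cdot28^{d})^{-1}$, and define
\[
C_{i}'=(1-\tau)C_{i}+\tau h_{i}\subseteq C_{i},\qquad G_{s}=\inter B\setminus\bigcup_{i}(C_{i}\setminus C_{i}').
\]
Since $|C_{i}\setminus C_{i}'|\le d\tau|C_{i}|\le d\tau14^{d}|E_{i}|$, the removed set has measure at most $d\tau28^{d}|B|=\frac14|B|$.

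\textit{Step three: conclusion.} Suppose $h\in G_{s}$ and $h'\in B$ satisfy \eqref{E:flat}. Then $m=\frac{h+h'}{2}$ is interior and $\frac{h'-h}{2}\in E(m)$. Take $i$ as in \eqref{E:capture}. Then
\[
h'-h\in18E_{i},\qquad h\in m+E(m)\subseteq C_{i}.
\]
Because $h\in G_{s}$, in fact $h\in C_{i}'$. Therefore
\[
h+\tau E_{i}\subseteq(1-\tau)C_{i}+\tau(h_{i}+E_{i})\subseteq C_{i}.
\]
On $C_{i}$, one has $0\le M-\ell_{i}\le28s$. Hence $\delta(h,\tau z)\le56s$ for all $z\in E_{i}$, and so $\frac{\tau}{56}E_{i}\subseteq E(h)$. This gives $h'-h\in AE(h)$ with $A=1008/\tau$. \qed

\medskip
The proofs of Theorems \ref{T:quasilinear} and \ref{T:main} are now complete.

\part{Applications and Examples}

\section{The Dirichlet Problem}\label{S:dirichlet}

\begin{proof}[Proof of Corollary \ref{C:dirichlet}]
Uniqueness follows from Theorem \ref{T:quasilinear}. Given $x_{0}\in\partial\Omega$, choose a closed ball $\overline B_{\sigma}(c)$ meeting $\overline\Omega$ only at $x_{0}$. If $k>0$ and $\lambda(k+1)\ge\Lambda(d-1)$, then
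\[
\beta(x)=\sigma^{-k}-|x-c|^{-k}
\]
satisfies $\mathcal P^{+}(D^{2}\beta)\le0$ in $\Omega$. It vanishes at $x_{0}$ and is positive on the rest of $\overline\Omega$.

For each $\nu>0$ and all large $C$, the functions $g(x_{0})\pm(\nu+C\beta)$ are therefore a supersolution and a subsolution lying above and below $g$ on $\partial\Omega$. This is true for every coefficient matrix with the given bounds. With these barriers and Theorem \ref{T:quasilinear}, Perron's method \cite[Section 4]{CIL} produces a solution $u\in C(\overline\Omega)$ equal to $g$ on $\partial\Omega$.

Let $u_{n}$ be the solution for $a_{n}$. The same barriers show that the upper and lower half-relaxed limits of $(u_{n})$ are bounded and equal $g$ on $\partial\Omega$. They are a subsolution and a supersolution of the limit equation \cite[Section 6]{CIL}. By Theorem \ref{T:quasilinear}, both equal $u$, so $u_{n}\to u$ uniformly.
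\end{proof}

\section{Counterexamples}\label{S:examples}

\begin{proof}[Proof of Proposition \ref{P:examples}]
Let $v(x)=\frac12(x_{1}^{2}-x_{2}^{2})$. In (i) and (ii), set $k=\frac{2-\theta}{1-\theta}$, so that $k>2$ and $\theta(k-1)=k-2$.

(i) Let $a(p)=\operatorname{diag}(1+|p_{3}|^{\theta},1,1)$, and choose $c>0$ with $ck(k-1)=(ck)^{\theta}$. Then $v$ and $u=v-c|x_{3}|^{k}$ both solve $\tr(a(Du)D^{2}u)=0$. They agree exactly on $\{x_{3}=0\}$.

(ii) Let $b(p)=k^{1-\theta}(k+d-2)|p|^{\theta}$. Then $0$ and $1-|x|^{k}$ both solve $\Delta u+b(Du)=0$ and vanish on $\partial B_{1}$.

(iii) Choose an even $k\ge4$ with $\frac{k-2}{k-1}\ge\theta$. Let $w=c(1-|x|^{k})$, with $c>0$ so small that $\partial_{11}w\ge-\frac12$ in $B_{1}$. The map $Dw$ is a homeomorphism from $\overline B_{1}$ onto $\overline B_{ck}$. Define $f\ge0$ on $\overline B_{ck}$ by
\[
f(Dw(x))=-\frac{\Delta w(x)}{1+\partial_{11}w(x)},
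\]
and extend it to be constant along rays outside this ball.

As functions of $q=Dw(x)$, both $\Delta w$ and $\partial_{11}w$ are positively homogeneous of degree $\frac{k-2}{k-1}$ and smooth away from the origin. Hence $f$ is bounded and of class $C^{\theta}$, and $f(0)=0$. The coefficients
\[
a(x,p)=I+f(p-Dv(x))\,e_{1}\otimes e_{1}
\]
are uniformly elliptic and of class $C^{\theta}$. The functions $v$ and $v+w$ both solve $\tr(a(x,Du)D^{2}u)=0$ in $B_{1}$, and they agree on $\partial B_{1}$.
\end{proof}

\appendix

\section{Hopf's Maximum Principle}

Since Assumption \ref{A:main} is local in the Hessian, the strong maximum principle is needed for small test functions only. Hopf's classical argument gives this directly.

\begin{lemma}\label{L:hopf}
Let $w\le0$ be continuous in an open ball and vanish at some point. Suppose that
\[
\mathcal P^{+}(D^{2}\phi(x))+L|D\phi(x)|\ge0
\]
whenever $\phi\in C^{2}$, $w-\phi$ has a local maximum at $x$, and $|D\phi(x)|,\|D^{2}\phi(x)\|<1$. Then $w\equiv0$.
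\end{lemma}

\begin{proof}
Otherwise, the domain contains a closed ball $\overline B_{\sigma}(c)$ on which $w<0$ except at one boundary point $x_{1}$, where $w(x_{1})=0$. Fix $\tau<\sigma/2$ so that $\overline B_{\tau}(x_{1})$ lies in the domain, and let
\[
\psi(x)=e^{-\mu\sigma^{2}}-e^{-\mu|x-c|^{2}}.
\]
For large $\mu$, one has $\mathcal P^{+}(D^{2}\psi)+L|D\psi|<0$ on $\overline B_{\tau}(x_{1})$.

The function $w$ is bounded away from zero on $\partial B_{\tau}(x_{1})\cap\overline B_{\sigma}(c)$, and $\psi>0$ on the rest of $\partial B_{\tau}(x_{1})$. Thus, for small $\nu>0$, the function $w-\nu\psi$ is negative on $\partial B_{\tau}(x_{1})$ and vanishes at $x_{1}$. It therefore has a local maximum in $B_{\tau}(x_{1})$. For small $\nu$, the test function $\nu\psi$ is admissible there, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} I. B\'ar\'any and D. G. Larman, \emph{Convex bodies, economic cap coverings, random polytopes}, Mathematika 35 (1988), 274--291.

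\bibitem{BM} M. Bardi and P. Mannucci, \emph{On the Dirichlet problem for non-totally degenerate fully nonlinear elliptic equations}, Commun. Pure Appl. Anal. 5 (2006), 709--731.

\bibitem{BB} G. Barles and J. Busca, \emph{Existence and comparison results for fully nonlinear degenerate elliptic equations without zeroth-order term}, Comm. Partial Differential Equations 26 (2001), 2323--2337.

\bibitem{CHLP} M. Cirant, F. R. Harvey, H. B. Lawson, Jr., and K. R. Payne, \emph{Comparison principles by monotonicity and duality for constant coefficient nonlinear potential theory and PDEs}, arXiv:2009.01611.

\bibitem{CIL} M. G. Crandall, H. Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{ELR} G. Ewald, D. G. Larman, and C. A. Rogers, \emph{The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space}, Mathematika 17 (1970), 1--20.

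\bibitem{GM} W. Gangbo and R. J. McCann, \emph{The geometry of optimal transportation}, Acta Math. 177 (1996), 113--161.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{Jensen} R. Jensen, \emph{The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations}, Arch. Rational Mech. Anal. 101 (1988), 1--27.

\bibitem{KK} B. Kawohl and N. Kutev, \emph{Comparison principle for viscosity solutions of fully nonlinear, degenerate elliptic equations}, Comm. Partial Differential Equations 32 (2007), 1209--1224.

\bibitem{KoKo} S. Koike and T. Kosugi, \emph{Remarks on the comparison principle for quasilinear PDE with no zeroth order terms}, Commun. Pure Appl. Anal. 14 (2015), 133--142.

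\bibitem{Macbeath} A. M. Macbeath, \emph{A theorem on non-homogeneous lattices}, Ann. of Math. 56 (1952), 269--293.

\bibitem{McCann} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

\bibitem{Trudinger} N. S. Trudinger, \emph{Comparison principles and pointwise estimates for viscosity solutions of nonlinear elliptic equations}, Rev. Mat. Iberoamericana 4 (1988), 453--468.

\bibitem{Villani} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}

\end{document}
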